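\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{defi}[theo]{\sc Definition}
\newtheorem{rema}[theo]{\sc Remark}
\newenvironment{demo}{\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\C}{{\bf C}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\bE}{\overline{\mathcal E}}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\bK}{\overline K}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{center}
{\Large\bf SHARP BOUNDS FOR THE ORDER\\ OF THE BERNSTEIN OPERATOR\\[1mm]
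OF A PLANE CURVE GERM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\sc Abstract}. Let $f$ be a reduced plane curve germ with Milnor
number $\mu$ and Bernstein polynomial $b_f$. We solve the equation
$b_f(s)f^s=P\cdot f^{s+1}$ with an operator of total order at most $\mu+1$.
When $f$ is irreducible, the total order is $\deg b_f$, the least possible.
For a multiple of $b_f$ depending only on the topological type, we obtain an
operator whose order in the derivations is at most twice the largest entry of
the magic matrix of $f$. These bounds are attained, and the last one can fail
for $b_f$ itself.

\bigskip
\noindent{\large\bf Introduction}

\medskip
Let $f\in\cO=\C\{x,y\}$ be a reduced germ of multiplicity $n\geq2$ and Milnor
number $\mu$. Up to a unit and a linear change of coordinates,
$f=\prod_{i=1}^n(y-a_i)$, where the $a_i$ are Puiseux series in $x$ of
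valuation $\nu(a_i)\geq1$. Put $m_{i,j}=\nu(a_i-a_j)$ and
$$m_i=\sum_{j\neq i}m_{i,j},\qquad M=\max_i m_i,\qquad
Q=\max_i\big(m_i-\max_{j\neq i}m_{i,j}\big).$$
The $m_i$ are the diagonal entries of the magic matrix of \cite{BMT}. The
numbers $M$ and $Q\leq M-1$ depend only on the topological type of $f$.

Let $\cD$ be the ring of differential operators with coefficients in $\cO$.
We study the functional equations
\begin{equation}\label{eq}
b(s)f^s=P\cdot f^{s+1},\qquad b\in\C[s]\ \mbox{monic},\quad P\in\cD[s].
\end{equation}
The Bernstein polynomial $b_f$ is the $b$ of least degree \cite{K}. The
{\em order} $\ord P$ is the degree of $P$ in $\partial_x,\partial_y$, and the
{\em total order} $\ord_TP$ is its degree in $\partial_x,\partial_y,s$.
Comparing degrees in $s$ in (\ref{eq}) gives $\ord_TP\geq\deg b$.

\medskip
Brian\c con, Maisonobe and Torrelli \cite[Th\'eor\`eme 3.6]{BMT} construct an
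equation (\ref{eq}) in which $b$ depends only on the topological type. Their
polynomial is in general much larger than $b_f$, and they do not estimate the
order of $P$. We construct an equation with $b=b_f$ and
$$\ord_TP\leq\max(\deg b_f,\,\mu-3)\leq\mu+1,\qquad
\ord P\leq 2M+\max(Q-2,0)$$
(Theorem \ref{main}). For every irreducible germ, this operator has the least
possible total order, $\ord_TP=\deg b_f$ (Theorem \ref{irr}). We also
construct an equation whose polynomial $B$ depends only on the topological
type and has all its roots in $]-2,0[$, with
$$\ord_TP=\deg B,\qquad \ord P\leq 2M$$
(Theorem \ref{top}).

The last part gives lower bounds. The value $\mu+1$ is attained for every
$\mu$, and the value $2M$ for every $n$ and every integer $M\geq n-1$
(Proposition \ref{qh}). There are also germs for which $b=b_f$ forces
$\ord P\geq 2M+Q/4-2$, with $Q$ arbitrarily large (Proposition \ref{ex}). So
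the degree of $b$ and the order of $P$ cannot always be minimized together.

\medskip
The roots of $b_f$ have been studied in depth: see \cite{Mal,Var,Sa2} and, for
their dependence on the topological type, \cite{ACLM,Bl}. That $b_f$ divides
$B$ follows from the classical theory; what is new here concerns the operator.
For a given polynomial $f$, an operator can be computed with Gr\"obner bases
\cite{ABLMS}. Equations with $\ord_TP=\deg b$, called regular, are treated
algorithmically in \cite{Oa}, and the total order filtration is studied in
\cite{Ya,Na}. We know of no earlier sharp estimate of the order outside the
quasi-homogeneous case, where Euler's identity is available.

Our starting point is the division formulas of \cite{BMT}. We add an estimate
on divided differences, which produces ideals in which each derivation raises
the weight by a full unit. The method of raising weights, and the module in
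which we compute, come from \cite{BGMM}. An interpolation argument then removes
the superfluous factors of the polynomial.

\section{Two filtrations adapted to the Jacobian ideal}

\subsection{Preliminaries}

Multiplying $f$ by a unit $u$ replaces $P$ by $u^sPu^{-s-1}$, which has the
same order and total order. We therefore assume that
$f=\prod(y-a_i)\in\C\{x\}[y]$. Let $\m$ be the maximal ideal of $\cO$ and
$J=(f'_x,f'_y)$. Let $K=\C\{x\}[1/x]$, and let $\bK$ be the field of convergent
Puiseux series. Put $d_i=f'_y(x,a_i)$, so that $\nu(d_i)=m_i\geq n-1$.

For $\varphi\in\bK^n$ and $i\neq j$, we set
$$\varphi_{ij}=\frac{\varphi_i-\varphi_j}{a_i-a_j},\qquad
\val\varphi=\min_i\nu(\varphi_i),\qquad
\lip\varphi=\min_{i\neq j}\nu(\varphi_{ij}).$$
We apply this notation to $g$ in $\cO$ or in $\bK[y]$ through the vector
$g_i=g(x,a_i)/d_i$. Let $\bE$ and $\bF$ be the spaces of polynomials in
$\bK[y]$ of degree $<n$ and $<n-1$. With $\varepsilon_i=f/(y-a_i)$, every
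$w\in\bE$ equals $\sum w_i\varepsilon_i$, and $\bF$ is the hyperplane
$\sum w_i=0$. The complete magic matrix of \cite{BMT} is the symmetric matrix
$\cA$ given by
$$(\cA u)_i=\sum_{j\neq i}\theta_{ij}(u_i-u_j),\qquad
\theta_{ij}=\frac{a'_i-a'_j}{a_i-a_j}=\frac{m_{i,j}}x+\cdots.$$

\begin{lemm}\label{lip}
(i) The matrix $x\cA$ induces an automorphism of $\bF$ which preserves $\val$
and $\lip$.

(ii) For all $\varphi\in\bK^n$, we have
$\nu(\sum_i\varphi_i/d_i)\geq\lip\varphi-Q$.
\end{lemm}

\begin{demo}
(i) Clearly $x\cA$ does not decrease $\val$. The identity
$(a_j-a_k)(\theta_{ik}-\theta_{jk})=(a_i-a_j)(\theta_{ij}-\theta_{ik})$ gives
$$(\cA u)_{ij}=2\theta_{ij}u_{ij}+\sum_{k\neq i,j}
\big(\theta_{ik}u_{ij}+(\theta_{ij}-\theta_{ik})u_{jk}\big),$$
so it does not decrease $\lip$ either. At $x=0$, its quadratic form is
$\sum_{i<j}m_{i,j}(u_i-u_j)^2$, which is positive definite on the real
hyperplane $\sum u_i=0$. Hence the determinant of $x\cA$ on $\bF$ has valuation
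zero. By Cayley--Hamilton, the inverse is a polynomial in $x\cA$ with
coefficients of valuation $\geq0$, and so it decreases neither $\val$ nor
$\lip$.

(ii) For a set $S$ of at least two indices, let
$\varphi[S]=\sum_{i\in S}\varphi_i/\prod_{j\in S\setminus i}(a_i-a_j)$, and let
$Q(S)$ be the number $Q$ of the family $(a_i)_{i\in S}$. We show by induction
that $\nu(\varphi[S])\geq\lip\varphi-Q(S)$. This is clear if $|S|=2$. Otherwise
choose $k\neq l$ in $S$ with $m_{k,l}$ minimal. Then
$\varphi[S]=(\varphi[S\setminus k]-\varphi[S\setminus l])/(a_l-a_k)$, and both
$Q(S\setminus k)$ and $Q(S\setminus l)$ are at most $Q(S)-m_{k,l}$.
\end{demo}

\begin{defi}
For a rational number $r$ and an integer $j\geq-1$, put
$$\cK_r=\{g\in\cO\,;\ \mult g\geq n-1+r,\ \val g\geq r\},\qquad
\cI_j=\{g\in\cK_{j+1}\,;\ \lip g\geq j\}.$$
\end{defi}

Here $\mult$ is the $\m$-adic order. We shall use three elementary facts.

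(a) These sets are ideals, with $\m\cK_r\subset\cK_{r+1}$ and
$\m\cI_j\subset\cI_{j+1}$. Indeed
$$(hg)_{ik}=h(x,a_i)g_{ik}+g_k\frac{h(x,a_i)-h(x,a_k)}{a_i-a_k},$$
and the last quotient has valuation $\geq0$. Moreover $f\in\cI_0$ and
$\m^j\subset\cK_{j-M}$. Since $(f'_x)_i=-a'_i$ and $(f'_y)_i=1$, we have
$J\subset\cI_{-1}$.

(b) Let $w\in\bE\cap K[y]$ with $\val w\geq r$. The coefficient of $y^k$ in $w$
has valuation $\geq r+n-1-k$. So $w\in\cK_r$ if $r\geq0$, and also if
$r\geq-1$ and $w\in\bF$.

(c) Weierstrass division writes $g\in\cO$ as $w+hf'_y$, with $w\in\bF\cap\cO$
and $\mult h\geq\mult g-n+1$. If $g$ lies in $\cK_r$ or $\cI_j$, then so do
$hf'_y$ and $w$.

\medskip
The constructions below commute with the Galois group of $\bK/K$, which
permutes the $a_i$. Applied to an element of $K[y]$, they therefore give
elements of $K[y]$.

\subsection{The equation $uf'_x+vf'_y=gf$}

We recall from \cite[\S\S2.2, 2.3]{BMT} that, for $w\in\bF$, the polynomials
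$u=\cA^{-1}w\in\bF$ and $v=\sum a'_iu_i\varepsilon_i$ satisfy
\begin{equation}\label{div}
uf'_x+vf'_y=wf,\qquad u'_x+v'_y=w+\sum u'_i\varepsilon_i .
\end{equation}
The first identity is obtained by taking partial fractions after division by
$f^2$. The second follows from
$(\partial_x+a'_i\partial_y)\varepsilon_i=(f'_x+a'_if'_y)/(y-a_i)$.

\begin{prop}\label{div1}
Let $g\in\cK_r$ with $r\geq-1$. Then $gf=uf'_x+vf'_y$ with $u,v\in\cK_{r+1}$
and $u'_x+v'_y\in\cK_r$. If $g\in\cI_j$ with $j\geq0$, one can take
$u,v\in\cI_{j+1}$ and $u'_x+v'_y\in\cI_j$.
\end{prop}

\begin{demo}
We treat the two terms in (c) separately. For $hf'_y$, take $(u,v)=(0,hf)$.
For $w$, take the solution (\ref{div}). The first assertion then follows from
Lemma \ref{lip}(i) and (b). If $w\in\cI_j$, the same lemma gives
$\val u\geq j+2$ and $\lip u\geq j+1$. We conclude with the identities
$$v_{ik}=a'_iu_{ik}+\theta_{ik}u_k,\qquad
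\frac{u'_i-u'_k}{a_i-a_k}=(u_{ik})'+\theta_{ik}u_{ik}.$$
\end{demo}

\subsection{The equation $uf'_x+vf'_y=g$}

\begin{prop}\label{div2}
(i) We have $\cK_r\subset J$ for $r>M-2$, and $\cI_j\subset J$ for $j\geq0$,
$j>Q-2$.

(ii) Let $g\in\cI_j$ with $j\geq M-1$. Then $g=uf'_x+vf'_y$ with
$u,v\in\cK_{j+1-M}$ and $u'_x+v'_y\in\cK_{j-M}$.
\end{prop}

\begin{demo}
For the term $hf'_y$ in (c), take $(u,v)=(0,h)$ and use (a). For the term $w$,
put $c=\sum(w_i/d_i)\varepsilon_i$, as in \cite[\S2.4]{BMT}. The polynomial
$w-cf'_y$ vanishes at every $a_i$, so it equals $\tilde wf$ with
$\tilde w\in\bF$. Since $\sum\varepsilon_k/d_k=1$, we have
$$\frac{\tilde w}f=\sum_{i\neq k}\frac{w_i(1/d_k-1/d_i)}{(y-a_i)(y-a_k)},
\qquad c-w_i=\sum_{k\neq i}\frac{w_k-w_i}{d_k}\,\varepsilon_k ,$$
and hence
\begin{equation}\label{wt}
\tilde w_i=\sum_{k\neq i}w_{ik}\Big(\frac1{d_k}-\frac1{d_i}\Big),\qquad
(c'_y)_i=-\sum_{k\neq i}\frac{w_{ik}}{d_k}.
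\end{equation}
By (\ref{div}), the polynomials $u=\cA^{-1}\tilde w$ and
$v=c+\sum a'_iu_i\varepsilon_i$ satisfy $uf'_x+vf'_y=w$ and
$u'_x+v'_y=\tilde w+c'_y+\sum u'_i\varepsilon_i$.

If $w\in\cI_j$, then $\val\tilde w$ and $\val c'_y$ are at least $j-M$, while
$\val c$ and $\val u$ are at least $j+1-M$. With (b), this proves (ii).

For (i), it is enough to show that $u\in\C\{x\}[y]$. The same then holds for
$v$, because $f'_y/n$ is monic. Now
$u/f=\sum_{N\geq0}(\sum_iu_ia_i^N)y^{-N-1}$, so it is enough to show that the
elements $\sum_iu_ia_i^N$ of $K$ have valuation $>-1$. Put
$\varphi_i=a_i^N-\frac1n\sum_ka_k^N$ and $\psi=\cA^{-1}\varphi$, so that
$\lip\psi\geq1$. The symmetry of $\cA$ and (\ref{wt}) give
$$\sum_iu_ia_i^N=\sum_i\tilde w_i\psi_i=-\sum_k\sum_i\frac{\chi^k_i}{d_i},
\qquad\mbox{where }\chi^k_i=(w_i-w_k)\psi_{ik},\quad\chi^k_k=0.$$
This sum has valuation $\geq\val w+1-M$, which settles the case of $\cK_r$.
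For distinct $i,l,k$, we have
$$\chi^k_{ik}=w_{ik}\psi_{ik},\qquad
\chi^k_{il}=w_{il}\psi_{ik}+w_{lk}(\psi_{il}-\psi_{ik}).$$
Thus $\lip\chi^k\geq\lip w+1$. By Lemma \ref{lip}(ii), the sum also has
valuation $\geq\lip w+1-Q$, which settles the case of $\cI_j$.
\end{demo}

\subsection{The colength of $\cI_0+J$}

The conditions defining $\cI_0$ say that moving each root $a_i$ in the direction
$g_i$ does not lower the contact orders. In this respect $\cI_0+J$ plays the
role of Wahl's equisingularity ideal \cite{Wa}. Put $\Delta=\sum_{i<j}m_{i,j}$.

\begin{lemm}\label{col}
We have $\dim\cO/(\cI_0+J)\geq\Delta+M-1$ and $M+Q\leq\Delta$.
\end{lemm}

\begin{demo}
Take a basis $w^1,\dots,w^{n-1}$ of the $\C\{x\}$-module $\cI_0\cap\bF$. By
(c), the colength of $\cI_0+(f'_y)$ is the valuation of the determinant of
$(w^1,\dots,w^{n-1},f'_y)$ in the basis $(1,y,\dots,y^{n-1})$. The determinant
of the $\varepsilon_i$ in this basis is $\pm\prod_{i<j}(a_i-a_j)$, and
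$f'_y=\sum\varepsilon_i$. So, for any $k$, this colength equals
$$\Delta+\nu\big(\det(w^l_i-w^l_k)_{i\neq k,\ l<n}\big)\geq\Delta+m_k .$$
As $\m f'_x\subset\cI_0$, adding $f'_x$ lowers the colength by at most one.

Suppose that $m_k=M$, and choose $l$ with $m_{k,l}$ maximal. Then
$m_{l,j}\geq m_{k,j}$ for $j\neq k,l$, so $m_l=M$ too. Hence, if $i$ realizes
$Q$, there is $k\neq i$ with $m_k=M$, and
$M+Q\leq m_k+m_i-m_{i,k}\leq\Delta$.
\end{demo}

\section{Construction of the operator}

\subsection{Preliminaries}

We write operators with their coefficients on the right. Let $\cD_k$ be the set
of operators in $\cD$ of order $\leq k$, and $\cD_{l,k}$ the set of operators in
$\cD[s]$ of order $\leq l$ and total order $\leq k$. For a subspace $Y$ of a
$\cD$-module, put $\partial Y=\partial_xY+\partial_yY$.

In an equation (\ref{eq}), write $P=P_1\partial_x+P_2\partial_y+h$ with
$h\in\cO[s]$. Setting $s=-1$ shows that $b=(s+1)\tilde b$ and $h=(s+1)P_0$.
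Hence
\begin{equation}\label{red}
\tilde b(s)f^s=(P_0f+P_1f'_x+P_2f'_y)f^s.
\end{equation}
Conversely, a relation (\ref{red}) with $P_0,P_1,P_2\in\cD_{l,k}$ gives
(\ref{eq}) with $P=(s+1)P_0+P_1\partial_x+P_2\partial_y\in\cD_{l+1,k+1}$.

Following \cite{BGMM}, put $\xi_k=s(s-1)\cdots(s-k+1)f^{s-k}$,
$\cB_k=\bigoplus_{i\leq k}\cO\xi_i$ and $\cB=\bigcup\cB_k$. This is a
$\cD[s]$-module, and $s,\partial_x,\partial_y$ map $\cB_k$ into $\cB_{k+1}$. The
$\cO$-linear map $\tau:\xi_k\mapsto\xi_{k+1}$ commutes with $\cD$. It satisfies
$s\tau=\tau(s+1)$ and
\begin{equation}\label{tau}
\tau(gf^{s+1})=sgf^s,\qquad
\tau\big((uf'_x+vf'_y)f^s\big)=(\partial_xu+\partial_yv-u'_x-v'_y)f^s.
\end{equation}

Let $[\omega]$ denote the class of $\omega\in\cB$ in the Gauss--Manin system
$\cG=\cB/\partial\cB$, on which $\tau$ is bijective. Put $H=[\cO f^s]$, the
Brieskorn lattice, and $H'=[Jf^s]$. We use the following classical facts.

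(G1) The polynomial $\tilde b_f=b_f/(s+1)$ is the minimal polynomial of $s$ on
the $\mu$-dimensional space $\tilde H/\tau^{-1}\tilde H$, where
$\tilde H=\C[s]H$. The numbers $\exp(2\pi i\alpha)$, for $\alpha$ a root of
$\tilde b_f$, are exactly the eigenvalues of the monodromy on $H^1$ of the
Milnor fibre \cite{Mal}.

(G2) Let $k(\alpha)$ be the multiplicity of $\exp(2\pi i\alpha)$ in the minimal
polynomial of this monodromy, and let $\alpha_1>0$ be the log canonical
threshold of $f$, which is its least spectral number. The discrete decreasing
filtration $V$ of $\cG$ satisfies
$(s+\alpha)^{k(\alpha)}V^\alpha\subset V^{>\alpha}$, $H\subset V^{\alpha_1}$
and $V^{>2-\alpha_1}\subset H'$ \cite{SS,Sa1}.

\begin{lemm}\label{mem}
Let $\omega\in\cB$. If $[g\omega]\in H'$ for all $g\in\cO$, then
$\omega\in\cD Jf^s$. Moreover $\cB_k\cap\cD Jf^s=\cD_kJf^s$.
\end{lemm}

\begin{demo}
Let $\mathcal N=\cB/\cD Jf^s$, so that $\mathcal N/\partial\mathcal N=\cG/H'$.
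By (\ref{tau}), $J\xi_k\subset\cD\cB_{k-1}$ for $k\geq1$. By induction on $k$,
every element of $\mathcal N$ is therefore killed by a power of $\m$. By
Kashiwara's lemma, the image of $\omega$ in $\mathcal N$ has a unique expression
$\sum\partial^\beta\omega_\beta$ with $\m\omega_\beta=0$. Then
$x^{\beta_1}y^{\beta_2}\omega\equiv\pm\beta!\,\omega_\beta$ modulo
$\partial\mathcal N$, and the hypothesis forces all the $\omega_\beta$ to vanish.

Now let $Rf^s\in\cB_k$, with $R\in\cD J$ of order $l>k$. The coefficient of
$\xi_l$ is the symbol of $R$ evaluated at $df$, and it is zero. Since $f'_x$ and
$f'_y$ are coprime, this symbol is divisible by that of
$\partial_xf'_y-\partial_yf'_x$. The latter operator lies in $\cD J$ and kills
$f^s$, so we can lower the order of $R$.
\end{demo}

\subsection{Counting the derivations}

Put
$$p=\lfloor2M\rfloor-2,\qquad q=\max(\lfloor Q\rfloor-2,0),\qquad
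J_*=\cK_{p+1-M}+\cI_{q+1}.$$
We have $p\geq M-1$: this is clear if $M\geq2$, and otherwise $n=2$ and $2M$ is
an integer. By (\ref{tau}) and Propositions \ref{div1} and \ref{div2}(ii), for
$r\geq-1$ and $j\geq0$:
\begin{gather}
s\cK_rf^s\subset\cK_rf^s+\partial\cK_{r+1}f^s,\qquad
s\cI_jf^s\subset\cI_jf^s+\partial\cI_{j+1}f^s,\label{up}\\
\tau\cI_pf^s\subset\cK_{p-M}f^s+\partial\cK_{p+1-M}f^s.\label{down}
\end{gather}
Together with (a) and Proposition \ref{div2}(i), this gives
\begin{equation}\label{star}
\m^{p+1}+f\m^{q+1}\subset J_*\subset J,\qquad
\cD[s]J_*f^s\subset\cD Jf^s .
\end{equation}

\begin{lemm}\label{count}
Let $\phi\in\C[s]$ have degree $\leq k$, and let $0\leq i\leq q$. Then
$$\phi f^s\in\cB_p+\cD_{p+1,k}J_*f^s,\qquad
\phi\,\cI_if^s\subset\cB_{q-i}+\cD_{q+1-i,k}J_*f^s .$$
\end{lemm}

\begin{demo}
Let $Y_0,\dots,Y_r$ be subspaces of $\cB$ with
$sY_j\subset Y_j+\partial Y_{j+1}$ for $j<r$. By induction on $k$,
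$$s^kY_0\subset\sum_{j\leq\min(k,r-1)}\partial^jY_j
+\sum_{0\leq l\leq k-r}s^l\partial^rY_r .$$
Taking $Y_j=\cI_{i+j}f^s$ and $r=q+1-i$ gives the second assertion. For the
first, take $Y_j=\tau\cI_jf^s$ and $r=p$. As $sf^s=\tau f^{s+1}\in Y_0$, we get
$$s^kf^s\in\cB_p+\sum_{0\leq l\leq k-1-p}s^l\partial^p\,\tau\cI_pf^s .$$
By (\ref{down}) and (\ref{up}), $s^l\tau\cI_pf^s$ is contained in
$\cK_{p-M}f^s+\sum_{l'\leq l}s^{l'}\partial\cK_{p+1-M}f^s$. The assertion
follows.
\end{demo}

\subsection{Passing to the minimal polynomial}

In general $\tilde b_f(s)f^s$ does not lie in $\cD Jf^s$. We correct it by a
term $Rf^{s+1}$ of controlled size. By convention, $\m^i=\cO$ for $i\leq0$.

\begin{lemm}\label{corr}
There is an operator $R=\sum_{|\beta|\leq p+q}\partial^\beta r_\beta$, with
$r_\beta\in\m^{|\beta|-p}[s]$, such that
$\tilde b_f(s)f^s-Rf^{s+1}\in\cD Jf^s$, and such that either $R=0$ or
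$$\ord_TR\leq\mu-\Delta+M+Q-4 .$$
\end{lemm}

\begin{demo}
For $j\geq-1$, let $T_j=H'+\sum_{0\leq l\leq j}s^l[\cO f^{s+1}]$, and let
$T=\bigcup T_j$. The identity $(s+1)[gf'_xf^s]=-[g'_xf^{s+1}]$ and its analogue
in $y$ give $sH'\subset T_0$. So $sT_j\subset T_{j+1}$, and the sequence $T_j$
increases strictly until it reaches $T$. Multiplying (\ref{red}) by any
$g\in\cO$ and taking classes, we get $\tilde b_f(s)H\subset T$.

By (\ref{up}), $[\cI_0f^s]$ is stable under $s$, so $T\subset[(\cI_0+J)f^s]$.
Lemma \ref{col} gives $\dim T/H'\leq\mu-\Delta-M+1$. If $T=H'$, which is the
case when $Q<2$, then $R=0$ works by Lemma \ref{mem}. Otherwise $q\leq Q-2$, and
$T=T_\kappa$ for an integer $\kappa$ with $0\leq\kappa\leq\mu-\Delta-M$. We
shall take the $r_\beta$ of degree $\leq\kappa$ in $s$, which gives the stated
bound on $\ord_TR\leq p+q+\kappa$.

Let $T^i=H'+\sum_{l\leq\kappa}s^l[\m^if^{s+1}]$. Then $T^i=T$ for $i\leq0$,
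and $T^i=H'$ for $i>q$ by (\ref{star}). Consider the vector space
$$W=\{\omega\in\cB\,;\ [\m^i\omega]\subset T^{i-p}\mbox{ for all }i\geq0\}.$$
It contains $\tilde b_f(s)f^s$, again by (\ref{star}). It also contains
$\partial^\beta rf^{s+1}$ for every $r\in\m^{|\beta|-p}[s]$ of degree
$\leq\kappa$, because
\begin{equation}\label{parts}
[g\,\partial^\beta rf^{s+1}]=(-1)^{|\beta|}[(\partial^\beta g)\,rf^{s+1}].
\end{equation}

Let $\omega\in W$, and suppose that $[g\omega]\in H'$ for all monomials $g$ of
degree $<i$. For each $\beta$ with $|\beta|=i$, choose $r_\beta\in\m^{i-p}[s]$
of degree $\leq\kappa$ such that
$$[x^{\beta_1}y^{\beta_2}\omega]\equiv(-1)^i\beta!\,[r_\beta f^{s+1}]
\pmod{H'}.$$
By (\ref{parts}), the element
$\omega-\sum_{|\beta|=i}\partial^\beta r_\beta f^{s+1}$ of $W$ has the same
property for all monomials of degree $\leq i$. Starting from
$\tilde b_f(s)f^s$, we do this for $i=0,\dots,p+q$. The final element $\omega$
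also satisfies $[\m^{p+q+1}\omega]\subset T^{q+1}=H'$, so Lemma \ref{mem}
applies to it.
\end{demo}

\subsection{The functional equations}

\begin{theo}\label{main}
Let $f$ be a reduced singular plane curve germ. There is $P\in\cD[s]$ with
$b_f(s)f^s=P\cdot f^{s+1}$ and
$$\ord_TP\leq\max(\deg b_f,\ \mu-\Delta+M+Q-3),\qquad
\ord P\leq2M+\max(Q-2,0).$$
In particular, $\ord_TP\leq\max(\deg b_f,\mu-3)\leq\mu+1$.
\end{theo}

\begin{demo}
Take $R$ as in Lemma \ref{corr}, and put $k=\max(\deg\tilde b_f,\ord_TR)$. The
element $\omega=\tilde b_f(s)f^s-Rf^{s+1}$ lies in $\cB_k\cap\cD Jf^s$. We have
$r_\beta f\in\cI_i[s]$ with $i=\max(|\beta|-p,0)$, and $|\beta|-i\leq p$. So
Lemma \ref{count}, applied to each term of $\omega$, gives
$$\omega=\omega_1+\omega_2,\qquad\omega_1\in\cB_{p+q},\quad
\omega_2\in\cD_{p+q+1,k}J_*f^s .$$
By (\ref{star}), $\omega_2$ lies in $\cB_k\cap\cD Jf^s$, hence so does
$\omega_1$. Lemma \ref{mem} then gives $\omega_1\in\cD_{\min(p+q,k)}Jf^s$. We
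have obtained a relation (\ref{red}) with coefficients in $\cD_{p+q+1,k}$, and
so an operator $P\in\cD_{p+q+2,k+1}$. The last assertion follows from Lemma
\ref{col} and (G1).
\end{demo}

\begin{theo}\label{top}
Let $f$ be a reduced singular plane curve germ. With the notation of (G2), let
$$B(s)=(s+1)\prod_{\alpha_1\leq\alpha\leq2-\alpha_1}(s+\alpha)^{k(\alpha)},$$
a polynomial which depends only on the topological type of $f$. There is
$P\in\cD[s]$ with $B(s)f^s=P\cdot f^{s+1}$, $\ord_TP=\deg B$ and
$\ord P\leq2M$.
\end{theo}

\begin{demo}
Let $\tilde B=B/(s+1)$, of degree $k$. By (G2), $\tilde B(s)H\subset H'$, so
$\tilde B(s)f^s\in\cB_k\cap\cD Jf^s$ by Lemma \ref{mem}. We argue as in the
previous proof with $R=0$, using only the first assertion of Lemma \ref{count}.
This gives $\tilde B(s)f^s\in\cD_{p+1,k}Jf^s$, and so $P\in\cD_{p+2,k+1}$.
\end{demo}

\subsection{Irreducible germs}

\begin{lemm}\label{eig}
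If $f$ is irreducible, the number $e$ of distinct eigenvalues of its monodromy
satisfies $e\geq\min(1,\frac12+\frac2n)\,\mu$.
\end{lemm}

\begin{demo}
Let $(k,l)$ be the last cabling pair of the knot of $f$; the integers $k\geq2$
and $l$ are coprime. The index $0$ will refer to the branch of multiplicity
$n/k$ obtained by dropping the last Puiseux pair. The characteristic polynomial
of the monodromy is
$$\Phi(t)=\Phi_0(t^k)\,\frac{(t^{kl}-1)(t-1)}{(t^k-1)(t^l-1)},$$
and $l>kk_0l_0$ if there are at least two pairs \cite{Le}. For a single pair,
and in particular for $n$ prime, $\Phi_0=1$ and $e=\mu$.

Suppose that there are at least two pairs. Let $z\leq e_0$ be the number of
distinct roots $\eta$ of $\Phi_0$ with $\eta^l=1$. Each of them has a $k$-th
root which is an $l$-th root of unity, and which is therefore not a root of the
second factor. For any other root of $\Phi_0$, no $k$-th root is a root of that
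factor. So
$$\mu=(k-1)(l-1)+k\mu_0,\qquad e\geq(k-1)(l-1)+ke_0-(k-1)z .$$
By induction $\mu_0<k_0l_0$, so $l-1\geq k\mu_0$, and we obtain
$$e/\mu\geq(k^2-k+e_0/\mu_0)/k^2 .$$
By induction again, $e/\mu\geq2/3$, which settles $n\geq12$. If $n=4$, the roots
of $\Phi_0$ have even order and $l$ is odd, so $z=0$ and $e=\mu$. Thus $e=\mu$
for all $n\leq5$. If $8\leq n\leq10$, then $n/k\leq5$, so $e_0=\mu_0$ and
$e/\mu\geq3/4$.

There remains $n=kk_0=6$. Here $\mu-e\leq(k-1)z$ and
$z\leq\mu_0=(k_0-1)(l_0-1)$. Also $z\leq l-6l_0$, since the roots of $\Phi_0$
satisfy $\eta^{6l_0}=1$. If $k=3$, then $\mu\geq12l_0\geq12z$. If $k=2$, then
$\mu\geq6l_0+z-1+2\mu_0\geq5\mu_0+z\geq6z$. In both cases $e\geq5\mu/6$.
\end{demo}

\begin{theo}\label{irr}
If $f$ is irreducible, the operator of Theorem \ref{main} has total order
exactly $\deg b_f$.
\end{theo}

\begin{demo}
The roots $a_i$ are conjugate, so $nM=\sum m_i=2\Delta=\mu+n-1$. As
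$Q\leq M-1$, we get $\mu-\Delta+M+Q-3<(\frac12+\frac2n)\mu$. The left-hand side
is also less than $\mu$. It is therefore less than $e$ by Lemma \ref{eig}, and
$e<\deg b_f$ by (G1).
\end{demo}

\section{Lower bounds}

\subsection{Quasi-homogeneous germs}

The next lemma is classical for $N=0$; see \cite{Ya}.

\begin{lemm}\label{ann}
Let $F$ be a reduced singular quasi-homogeneous polynomial, not divisible by
$x$, and let $\chi=w_1x\partial_x+w_2y\partial_y$, with $w_1,w_2>0$, satisfy
$\chi F=F$. For an integer $N\geq0$, put $E_N=\chi+Nw_1-s$. Put
$\Theta_0=F'_y\partial_x-F'_x\partial_y$, and $\Theta_N=x\Theta_0+NF'_y$ if
$N>0$. Then every $R\in\cD[s]$ of order $\leq k$ which kills $x^{-N}F^s$ can be
written $AE_N+A'\Theta_N$, with $A,A'\in\cD[s]$ of order $\leq k-1$.
\end{lemm}

\begin{demo}
Both operators kill $x^{-N}F^s$. We first show that they generate its
annihilator. After division by $E_N$, we may assume that $R\in\cD$. The leading
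coefficient in $s$ shows that the symbol $\sigma(R)$ vanishes at $dF$, so it is
divisible by $\sigma(\Theta_0)$. If $N>0$, use $(x,F)$ as coordinates near a
point $(0,y)\neq0$, and write $R=\sum_jR_j(x,F,\partial_x)\partial_F^j$. Each
$R_j$ kills $x^{-N}$, so its leading coefficient vanishes on $x=0$. Hence
$\sigma(R)$ is also divisible by $x$. In all cases $\sigma(\Theta_N)$ divides
$\sigma(R)$, and we conclude by induction on the order.

The symbols of $E_N$ and $\Theta_N$ are coprime, and
$\Theta_NE_N=(E_N-c)\Theta_N$ for a constant $c$. If $A$ or $A'$ has order
$\geq k$, the top-order terms of $AE_N+A'\Theta_N$ cancel, and a left multiple
of this relation lowers $\max(\ord A,\ord A')$.
\end{demo}

\begin{prop}\label{qh}
Let $f=F$ be as in Lemma \ref{ann}. If (\ref{eq}) holds with $\ord P=k$, then
$\m^{k-1}\subset J$. In particular, whatever the polynomial $b$:

(i) for $f=y^2+x^{\mu+1}$, we have $\ord_TP\geq\ord P\geq\mu+1=2M$;

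(ii) for $f=y^n+x^My$ with $M\geq n-1$ an integer, we have $\ord P\geq2M$.
\end{prop}

\begin{demo}
Note that $f\in J$ and $\Theta_0\in\cD J$. So (\ref{red}) and Lemma \ref{ann}
give $\tilde b(s)\equiv A(s)(s-\chi)$ modulo $\cD[s]J$, with $\ord A\leq k-2$.
Since $\chi(J)\subset J$, right multiplication by $\chi$ is defined on
$\cD/\cD J$. Comparing powers of $s$, we see that the span of the coefficients
of $A$ in $\cD/\cD J$ contains $1$ and is stable under this multiplication.
Hence $\chi^{k-1}\in\cD_{k-2}+\cD J$. The top-order coefficients of
$\chi^{k-1}$ are nonzero multiples of all the monomials of degree $k-1$, so
$\m^{k-1}\subset J$.

In (i), $x^{\mu-1}\notin J$. In (ii), all the $m_i$ equal $M$, and
$x^{2M-2}\notin J=(x^{M-1}y,\ ny^{n-1}+x^M)$.
\end{demo}

\subsection{The cost of the minimal polynomial}

\begin{prop}\label{ex}
Let $L\geq2$ be an integer, $d=4L+2$ and
$$f=(x^2+y^3)^{d/2}+y^d+x^{d-3}y^{d-2},$$
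so that $M=d-1$ and $Q=4L$. If $b_f(s)f^s=P\cdot f^{s+1}$, then
$\ord P\geq2M+Q/4-2$.
\end{prop}

\begin{demo}
Put $F=x^d+y^d$, $g_0=x^{d-3}y^{d-2}$ and $G=f-g_0$. The vector field
$\delta=(x^2-\frac12y^3)\partial_x+xy\partial_y$ has divergence $3x$. It
satisfies $\delta(x^2+y^3)=2x(x^2+y^3)$ and $\delta y=xy$, hence
$\delta G=d\,xG$. Write $P=\sum\partial^\beta p_\beta(x,y,s)$, and let
$\gamma=(d-3,d-2)$.

\medskip
{\em First step: $p_\gamma(0,0,s)\neq0$.} We use the classical description of
$\cG$ for a semi-homogeneous germ \cite{Var,BGMM}. Expansion in powers of
$f-F$, that is, multiplication by $\exp((f-F)\tau)$, identifies the completed
Gauss--Manin systems of $f$ and $F$, and commutes with $s$ and $\tau$. For $F$,
the class $[x^iy^j\xi_k]$ has weight $(i+j+2)/d-k$, and $s$ acts as minus the
weight. The relations between these classes preserve $(i,j)$ modulo $d$.

Let $\alpha=(d-3)/d$. The part $C$ of weight $\alpha$ has a basis formed by the
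$[x^iy^j\xi_0]$ with $i+j=d-5$, by $[x^{d-2}y^{d-3}\xi_1]$ and by $[g_0\xi_1]$.
Let $\lambda:\cG\to\C$ be the coefficient of $[g_0\xi_1]$. Then
$\lambda\circ s=-\alpha\lambda$ and $\lambda(\tau[g_0f^s])=1$. We claim that
$$\lambda[gf^s]=g(0)\qquad\mbox{for all }g\in\cO .$$
The expansions of $gf^s$ and $gG^s$ differ by $g(0)g_0\xi_1$ and terms of higher
weight. So we must check that $\lambda$ vanishes on the expansion of $[gG^s]$,
and we may take for $g$ a polynomial. If $g$ is even in $x$, this holds because
$d$ is even and $d-3$ is odd. If $g$ is odd in $x$, we may assume that $g=x\phi$
with $\phi=(x^2+y^3)^iy^j$. The vector field $\phi\delta$ then gives
$(ds+2i+j+3)[gG^s]=0$. So the expansion reduces to its first term
$[x^{2i+1}y^j\xi_0]$, on which $\lambda$ vanishes. This proves the claim.

The components of weight $\alpha$ of the elements $[gf^s]$ span $C$: take for
$g$ the monomials of degree $d-5$, then $y^{d-6}$, then $1$. Hence
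$\tau^{-1}\tilde H$ contains the whole part of weight $1+\alpha$, and
$b_f(-1-\alpha)\neq0$ by (G1).

Now multiply the functional equation by $g_0$ and take classes. We get
$b_f(s)[g_0f^s]=[hf^{s+1}]$, where
$h=\sum(-1)^{|\beta|}(\partial^\beta g_0)p_\beta\in\cO[s]$. Applying
$\lambda\circ\tau$ and (\ref{tau}), we find
$$b_f(-1-\alpha)=-\alpha\,h(0,0,-1-\alpha)
=\pm\alpha\,\gamma!\,p_\gamma(0,0,-1-\alpha).$$

\medskip
{\em Second step: if $\ord P\leq k=2d-5+L$, then $p_\gamma(0,0,s)=0$.} Give
$x,y$ the degree $1$, $\partial_x,\partial_y$ the degree $-1$, and $s$ the
degree $0$. We expand $f^s$, $f^{s+1}$ and $G^{s+1}$ as $F^{s+1}$ times series
of homogeneous elements of $\C[s,x^{\pm1},y,1/F]$. The series of $f^s$ starts in
degree $-d$, and that of $f^{s+1}-G^{s+1}$ in degree $d-5$. Hence
\begin{equation}\label{low}
\ord P\leq k,\qquad P\cdot G^{s+1}\mbox{ has no term of degree}<-d-L .
\end{equation}
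Put $E=x\partial_x+y\partial_y-d(s+1)$ and
$\Lambda=\delta-d(s+1)x=xE-\frac12y^3\partial_x$. The operator $\Lambda$ kills
$G^{s+1}$ and lies in $\cD[s]\m$.

Let $P=\sum_{i\geq0}P_i$ be any operator satisfying (\ref{low}), with $P_i$
homogeneous of degree $i-w$ and $w\geq2d-5$. We shall prove that $P_0=ZxE$, with
$Z$ homogeneous of order $\leq k-1$. Then $P-Z\Lambda$ still satisfies
(\ref{low}), starts in a higher degree, and is congruent to $P$ modulo
$\cD[s]\m$. Repeating this, we remove all terms of degree $\leq5-2d=-|\gamma|$,
and the second step follows.

We first construct $Z_0,\dots,Z_L\in\cD[s]$ of order $\leq k-1$, with $Z_i$
homogeneous of degree $3i-w$, such that (with $Z_{-1}=0$)
\begin{equation}\label{rec}
Z_i(E+2i)=P_ix^{2i}+\tfrac12Z_{i-1}y^3(x\partial_x+2i).
\end{equation}
Suppose that $Z_0,\dots,Z_{i-1}$ are known, and let $R_i$ be the right-hand
side. Then
$$P-\sum_{l<i}Z_lx^{-2l-1}\Lambda=R_ix^{-2i}+P_{i+1}+\cdots .$$
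This operator acts on $G^{s+1}$ as $P$ does, and $R_ix^{-2i}$ has degree
$i-w<-d-L$. By (\ref{low}), $R_i$ kills $x^{-2i}F^{s+1}$. Lemma \ref{ann}, with
$s+1$ in place of $s$, gives $R_i=Z_i(E+2i)+A'\Theta_{2i}$, where we may take
$Z_i$ and $A'$ homogeneous, of order $\leq k-1$. The degree of $A'$ is at most
$3L-w-(d-2)$, which is less than $-(k-1)$. So $A'=0$, and (\ref{rec}) holds.

Let $\bar Z_i\in\C[s,\partial_x]\langle y,\partial_y\rangle$ be the
representative of $Z_i$ modulo $\cD[s]x$. Since $x\partial_x=\partial_xx-1$,
the relation (\ref{rec}) gives
$$\bar Z_i\,\big(y\partial_y+2i-1-d(s+1)\big)=(i-\tfrac12)\bar Z_{i-1}\,y^3
\qquad(1\leq i\leq L).$$
Treat $\partial_x$ as an indeterminate, and apply the $i$-th relation to
$y^{\rho-3i}$. We find that $\bar Z_0$ kills $y^\rho$ for the $L$ values
$\rho=d(s+1)+i+1$, $1\leq i\leq L$. On the other hand, $\bar Z_0$ has degree
$-w$ and order $\leq w+L-1$. So the coefficient of each power of $\partial_x$ in
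$\bar Z_0$ has the form $\partial_y^j\phi(y\partial_y)$ or
$y^j\phi(y\partial_y)$, where $\phi$ is a polynomial of degree $<L$ over
$\C[s]$. Each $\phi$ has $L$ roots, so $\bar Z_0=0$. Thus $Z_0=Zx$ and
$P_0=ZxE$.

The two steps together give $\ord P\geq2d-4+L=2M+Q/4-2$.
\end{demo}

\begin{rema}{\em
We have not been able to extend the bound $\mu+1$ to isolated singularities in
$N\geq3$ variables. The method gives a weaker one. Suppose that
$\m^\ell\subset J$. By (\ref{tau}),
$[\m^{\ell+1+i}f^s]\subset\tau^{-1}[\m^if^s]$. With the analogue of (G2) in $N$
variables, this gives
$[\m^{N(\ell+1)}f^s]\subset\tau^{-N}H\subset V^{>N}\subset H'$. Lemma \ref{mem}
still holds, because the partial derivatives of $f$ form a regular sequence.
The construction of Lemma \ref{corr} applies with $p=q=N(\ell+1)-1$ and
$\kappa=\mu-1$. So $b_f$ is realized by an operator of total order at most
$\mu+2N(\ell+1)$.}
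\end{rema}

\end{document}
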